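\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Minimality of the radially symmetric cone for a disclination in a thin elastic sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the F\"oppl--von K\'arm\'an energy of a free circular sheet with a positive disclination at its centre has a unique minimizer, up to the invariances of the model, and that this minimizer is radially symmetric. There is no restriction on the thickness $h$, the strength of the disclination or the Poisson ratio. For a disclination of either sign we determine the minimal energy up to an error $O(h^2)$, and we show that a negative disclination selects the two-fold saddle. For the geometrically nonlinear plate we remove the double logarithm from the known lower bound, and we obtain radial symmetry for small angles and bounded F\"oppl--von K\'arm\'an number. The proofs combine convexity in the strain with Hardy decompositions for gradient fields.
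\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be the unit disc in $\R^2$, with polar coordinates $(r,\theta)$ and polar frame $(e_r,e_\theta)$. Consider the F\"oppl--von K\'arm\'an (FvK) functional
\begin{align*}
E[u,v]&=\int_B\Big[Q(\eps[u,v])+h^2Q(\nabla^2v)\Big]\,dx,\\
\eps[u,v]&=\nabla u+\nabla u^T+\nabla v\otimes\nabla v+s\,e_\theta\otimes e_\theta,
\end{align*}
where the in-plane displacement $u$ and the deflection $v$ belong to
\[
\mcA=\{(u,v): u\in H^1(B,\R^2),\ v\in H^2(B,\R)\}.
\]
Here $h>0$ is proportional to the thickness, $Q(X)=|X|^2+2\nu\det X$, and $\nu\in(-1,1)$ is the Poisson ratio. The parameter $s$ is the strength of the disclination. A sector of angle about $\pi|s|$ has been removed from the sheet if $s>0$, and inserted if $s<0$. No boundary condition is imposed. The energy is unchanged by $(u,v)\mapsto(u,-v)$ and by
\begin{equation}\label{eq:inv}
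(u,v)\mapsto\Big(u-v\,\xi-\tfrac12(\xi\cdot x)\xi+\alpha x^\perp+\xi',\ v+\xi\cdot x+\alpha'\Big),
\end{equation}
where $\xi,\xi'\in\R^2$ and $\alpha,\alpha'\in\R$. Two configurations related by these maps are called \emph{equivalent}.

The buckling of such a sheet was studied by Mitchell and Head \cite{MH} and by Seung and Nelson \cite{SN}. The expected picture is that a thin sheet forms a round cone with a smoothed tip when $s>0$, and a saddle $v\sim r\cos2\theta$ with three times the energy when $s<0$. See also \cite{LMN,MBG,Witten}. For $s>0$, M\"uller and Olbermann \cite{MO} analysed an infinite sheet \emph{assuming} the radial symmetry seen in numerical experiments. They proved the existence of minimizers of a renormalized energy and described them at infinity. Without the symmetry assumption, Olbermann \cite{O17} showed (for $\nu=0$) that the minimal energy is $2\pi sh^2|\log h|+O(h^2\log|\log h|)$. In \cite{O18} he proved the same estimate for a geometrically nonlinear plate, together with the convergence of almost minimizers to the singular cone. To our knowledge, it has remained open whether minimizers are radially symmetric.

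Symmetry is not a general feature of these models. It is lost when the cone is indented, see Conti, Olbermann and Tobasco \cite{COT}. For a symmetry result in the inextensible model with a Monge--Amp\`ere constraint, see Lewicka, Ochoa and Pakzad \cite{LOP}.

The purpose of this paper is to prove that, \emph{for every} $s>0$ and $h>0$, the radially symmetric state is the only minimizer of $E$ in $\mcA$ up to equivalence.

\subsection{Positive disclinations}

Throughout, $t=\log r\in(-\infty,0]$ and a dot denotes $\partial_t$. Set
\[
\kappa=\frac{2(1-\nu^2)}{h^2},\qquad \mu=\frac{\kappa s}{2}.
\]
Up to a numerical factor, $\mu$ is the FvK number. Radially symmetric critical points of $E$ have the form
\begin{equation}\label{eq:radial}
u_*(x)=\frac12\Big(\frac{(1+\nu)M-\dot M}{\kappa r^2}-s\Big)x,\qquad \partial_rv_*=f,
\end{equation}
where the slope $f(t)$ and the rescaled radial compression $M(t)$ solve
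\begin{equation}\label{eq:ode}
\begin{cases}
\ddot f=(1-M)f,\qquad \dfrac{d}{dt}\big(e^{-2t}\dot M\big)=\kappa(f^2-s)\quad\text{in }(-\infty,0),\\[4pt]
\dot f(0)+\nu f(0)=0,\quad M(0)=0,\quad f\in H^1(-\infty,0),\quad M(-\infty)=0.
\end{cases}
\end{equation}
The \emph{flat} solution is $f=0$, $M=\mu|t|e^{2t}$. It loses stability among radial states at
\begin{equation}\label{eq:mustar}
\mu_*=\min_{\phi\in H^1(-\infty,0)\setminus\{0\}}\frac{\int_{-\infty}^0(\dot\phi^2+\phi^2)\,dt+\nu\phi(0)^2}{\int_{-\infty}^0|t|e^{2t}\phi^2\,dt}>0 .
\end{equation}
For $\mu>\mu_*$ there is a \emph{buckled} solution, that is, one with $f>0$ in $(-\infty,0]$. See Appendix \ref{app}.

\begin{theorem}\label{thm1}
Let $s>0$, $h>0$ and $\nu\in(-1,1)$. The following dichotomy holds.
\begin{itemize}
\item If $\mu\le\mu_*$, the flat state is, up to equivalence, the only minimizer of $E$ in $\mcA$.
\item If $\mu>\mu_*$, the buckled solution of \eqref{eq:ode} is unique, and the corresponding state \eqref{eq:radial} is, up to equivalence, the only minimizer of $E$ in $\mcA$.
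\end{itemize}
In particular, every minimizer is equivalent to a radially symmetric configuration.
\end{theorem}

\subsection{Negative disclinations and the energy of thin sheets}

For $s>0$, let $m=1$ and let $Pv$ be the mean of $v$ on circles centred at the origin. For $s<0$, let $m=3$ and let $Pv$ be the $L^2$-projection of $v$, on each such circle, onto the span of $\cos2\theta$ and $\sin2\theta$.

\begin{theorem}\label{thm2}
Let $s\ne0$, $0<h\le|s|^{1/2}$ and $T=\log(|s|^{1/2}/h)$. There is a constant $C$, depending only on $\nu$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\big|\inf_{\mcA}E-2\pi m|s|h^2T\big|\le C|s|h^2$.
\item If $E[u,v]\le\inf_{\mcA}E+|s|h^2$, then
\[
\int_B\Big[|\eps[u,v]|^2+h^2|\nabla^2(v-Pv)|^2\Big]\,dx\le C|s|h^2 .
\]
\end{enumerate}
\end{theorem}

For $s<0$ this confirms, without any ansatz, the factor $3$ and the angular mode found in \cite{SN}: all of the divergent part of $E/h^2$ is bending energy of $Pv$. For $s>0$, part (i) removes the term $\log|\log h|$ from \cite{O17}.

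\subsection{The geometrically nonlinear model}

For $0<s<1$ and $y\in H^2(B,\R^3)$, consider the functional of \cite{O18},
\[
I[y]=\int_B\Big[|\nabla y^T\nabla y-g_s|^2+h^2|\nabla^2y|^2\Big]\,dx,\qquad g_s=\mathrm{Id}-s\,e_\theta\otimes e_\theta .
\]

\begin{theorem}\label{thm3}
Let $0<s<1$.
\begin{enumerate}[label=(\roman*)]
\item There is an absolute constant $C$ such that, for $0<h\le s^{1/2}$,
\[
\Big|\inf I-2\pi sh^2\log\frac{s^{1/2}}{h}\Big|\le Csh^2 .
\]
\item For every $\Gamma>0$ there is $s_0>0$ such that, if $s\le s_0$ and $s\le\Gamma h^2$, then $I$ has a unique minimizer up to isometries of $\R^3$. It has the form $y(x)=(\rho(r)e_r,\zeta(r))$.
\end{enumerate}
\end{theorem}

We expect the conclusion of (ii) to hold for all $s\in(0,1)$ and $h>0$, but we do not prove this.

\subsection{Ideas of the proofs}

The scheme is borrowed from Ignat, Nahon and Nguyen \cite{INN}, who built on \cite{INSZ} to treat the Aviles--Giga model in the unit ball. They use the convexity of the potential to bound the excess energy from below by a quadratic form. They then show, with spherical harmonics and Hardy decompositions, that this form is non-negative \emph{on gradient fields}. In their problem this works in dimension at least four and fails in the plane. The low dimensions were settled later by a comparison with the entire vortex \cite{CLWY,IN}.

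Here the gradient field is $\nabla v$, and the energy is convex in $\nabla v\otimes\nabla v$. The resulting form is
\[
\int_B\Big[Q(\nabla^2v)+\Sigma\nabla v\cdot\nabla v\Big]\,dx,
\]
where $\Sigma$ is the rescaled membrane stress of the radial state. In elasticity, the positivity of such a form is known as the gap function criterion of Gao and Strang \cite{GS}. The task is to verify it. Since $\Sigma$ is divergence free, the second term only sees the Gauss curvature enclosed by concentric circles. This gives an exact Hardy decomposition in two dimensions (Proposition \ref{prop:hardy}). All its terms are non-negative provided that
\begin{equation}\label{eq:cone}
|\dot f|<f,
\end{equation}
that is, provided the meridians of the cone are less curved than its parallels.

Inequality \eqref{eq:cone} is the main point. The system \eqref{eq:ode} is not cooperative and its solutions oscillate, so we do not argue by comparison. We control the successive extrema of $\dot f/f$ by a Lyapunov function, in the spirit of Sonin's classical argument for second order equations.

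For Theorem \ref{thm2} we insert explicit stresses in the same form. When $s>0$ we use a quadratic version of the isoperimetric inequality employed in \cite{O17,O18}. When $s<0$ the gradient structure improves the Hardy constant from $1$ to $3$, just as it improves the Hardy constant in \cite{INN}.

\section{Proof of Theorem \ref{thm1}}

Integrals in $t$ are over $(-\infty,0)$ unless limits are shown, and $\fint$ denotes the mean in $\theta$.

\subsection{Reduction to a quadratic form}

Let $\mcM$ be the set of locally Lipschitz functions $M$ on $(-\infty,0]$ such that $M(0)=0$ and $|M|+|\dot M|=O((1+|t|)e^{2t})$. If $(f,M)$ solves \eqref{eq:ode}, then $f$ is bounded, and two integrations show that $M\in\mcM$. Write $Q(X)=\bC X:X$ with $\bC X=(1-\nu)X+\nu(\tr X)\mathrm{Id}$. For $M\in\mcM$, define
\begin{align*}
\Sigma_M&=\frac1{r^2}\Big(-M\,e_r\otimes e_r+(M-\dot M)\,e_\theta\otimes e_\theta\Big),\qquad \eps_M=\frac{h^2}{2}\bC^{-1}\Sigma_M,\\
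F_M[v]&=\frac1{2\pi}\int_B\Big[Q(\nabla^2v)+\Sigma_M\nabla v\cdot\nabla v\Big]\,dx,\\
D_M&=s\int M\,dt-\frac1{2\kappa}\int e^{-2t}\dot M^2\,dt .
\end{align*}
Since $\Sigma_M\in L^2(B)$ and $H^2(B)\subset W^{1,4}(B)$, the form $F_M$ is continuous on $H^2(B)$.

For later use we allow $v=(v^1,\dots,v^d)$ to be vector-valued. In that case $\nabla v\otimes\nabla v$, $Q(\nabla^2v)$ and $F_M[v]$ are summed over the components.

\begin{lemma}\label{lem:convex}
Let $M\in\mcM$, $u\in H^1(B,\R^2)$ and $v\in H^2(B,\R^d)$. Then
\begin{equation}\label{eq:equil}
\int_B\Sigma_M:\nabla u\,dx=0,\qquad \int_BQ(\eps_M)\,dx=\frac{\pi h^2}{\kappa}\int e^{-2t}\dot M^2\,dt,
\end{equation}
and
\begin{equation}\label{eq:convex}
E[u,v]=2\pi h^2\big(D_M+F_M[v]\big)+\int_BQ\big(\eps[u,v]-\eps_M\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $u\in C^\infty(\bar B)$. Then $\omega=r^{-1}\fint u\cdot e_r$ is bounded, and
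\[
\frac1{2\pi}\int_B\Sigma_M:\nabla u\,dx=\int\big[-M(\dot\omega+\omega)+(M-\dot M)\omega\big]\,dt=-\int\frac{d}{dt}(M\omega)\,dt=0 .
\]
Next, $(1-\nu^2)\,\bC^{-1}X:X=(\tr X)^2-2(1+\nu)\det X$ for symmetric $X$. Moreover
\[
r^2(\tr\Sigma_M)^2=e^{-2t}\dot M^2,\qquad r^2\det\Sigma_M=\frac12\frac{d}{dt}\big(e^{-2t}M^2\big).
\]
The last expression has integral zero, which gives the second identity in \eqref{eq:equil}. Finally, integrate
\[
Q(\eps)=Q(\eps-\eps_M)+h^2\,\Sigma_M:\eps-Q(\eps_M),\qquad \eps=\eps[u,v],
\]
and use \eqref{eq:equil} together with $\int_B\Sigma_Me_\theta\cdot e_\theta\,dx=2\pi\int M\,dt$.
\end{proof}

\begin{lemma}\label{lem:radial}
If $(f,M)$ solves \eqref{eq:ode}, then the pair \eqref{eq:radial} belongs to $\mcA$ and $\eps[u_*,v_*]=\eps_M$.
\end{lemma}

\begin{proof}
Let $\Sigma_r,\Sigma_\theta$ and $\eps_r,\eps_\theta$ be the diagonal entries of $\Sigma_M$ and $\eps_M$ in the polar frame. Then
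\[
\kappa\eps_r=\Sigma_r-\nu\Sigma_\theta,\qquad \kappa\eps_\theta=\Sigma_\theta-\nu\Sigma_r,\qquad \dot\Sigma_r=\Sigma_\theta-\Sigma_r .
\]
Hence, by \eqref{eq:ode},
\[
\kappa(\dot\eps_\theta+\eps_\theta-\eps_r)=\dot\Sigma_r+\dot\Sigma_\theta=-\frac{d}{dt}\big(e^{-2t}\dot M\big)=\kappa(s-f^2).
\]
We have $u_*=Ue_r$ with $U=\frac r2(\eps_\theta-s)$. Thus $2U/r+s=\eps_\theta$ and $2\partial_rU+f^2=\eps_r$, which is the claimed identity. It follows that $|\nabla u_*|=O(1+|\log r|)$. Also $r^2|\nabla^2v_*|^2=\dot f^2+f^2$. So $(u_*,v_*)\in\mcA$.
\end{proof}

\subsection{The Hardy decomposition}

For a scalar function $v$, write $v=r\beta(t,\theta)$ and $p=\partial_rv=\beta+\dot\beta$. In the polar frame,
\[
r\nabla^2v=\begin{pmatrix}a&c\\c&q\end{pmatrix},\qquad a=\dot p,\quad c=\dot\beta_\theta,\quad q=p+\beta_{\theta\theta}.
\]
We introduce three functions of $t$:
\[
b=\fint(a^2+2c^2+q^2),\quad A=\fint(p^2-\beta_\theta^2-2\beta_\theta\dot\beta_\theta),\quad W=\fint(\beta_{\theta\theta}^2-\beta_\theta^2).
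\]
Let $\beta=\sum_k\beta_k(t)e^{ik\theta}$ and $j=j_k=k^2-1$. The contributions of the mode $k$ to $b$ and $W$ are
\begin{equation}\label{eq:modes}
b_k=|a_k|^2+2k^2|\dot\beta_k|^2+|q_k|^2,\qquad W_k=j(j+1)|\beta_k|^2,
\end{equation}
where $q_k=\dot\beta_k-j\beta_k$.

\begin{lemma}\label{lem:polar}
Let $v\in C^\infty(\bar B)$ and $M\in\mcM$. Then
\begin{gather}
A=\fint q^2-W,\qquad \dot A=2\fint(aq-c^2),\label{eq:A}\\
\sum_{|k|\ge2}j^2|\beta_k|^2\le\frac98b,\qquad 0\le W\le\frac32b,\qquad |A|\le\frac32b,\qquad|\dot A|\le b,\label{eq:bounds}\\
F_M[v]=\int(b-MA)\,dt+\nu A(0).\label{eq:F}
\end{gather}
\end{lemma}

\begin{proof}
Both identities in \eqref{eq:A} follow by integrating by parts in $\theta$:
\begin{align*}
\fint q^2&=\fint\big(p^2-2\beta_\theta^2-2\beta_\theta\dot\beta_\theta+\beta_{\theta\theta}^2\big)=A+W,\\
\dot A&=2\fint\big(pa-c^2-\beta_\theta(\dot\beta_\theta+\ddot\beta_\theta)\big)=2\fint\big(pa-c^2+\beta_{\theta\theta}\,a\big).
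\end{align*}
For $|k|\ge2$ we have $j\ge3$ and, by the Cauchy--Schwarz inequality,
\[
j^2|\beta_k|^2\le(|q_k|+|\dot\beta_k|)^2\le\Big(1+\frac1{2k^2}\Big)b_k\le\frac98b_k .
\]
Since $W_k=0$ for $|k|\le1$ and $j(j+1)\le\frac43j^2$ for $j\ge3$, the bounds \eqref{eq:bounds} follow from this and \eqref{eq:A}.

As $b=O(r^2)$, we have $A(-\infty)=0$. Therefore
\[
\frac1{2\pi}\int_BQ(\nabla^2v)\,dx=\int(b+\nu\dot A)\,dt=\int b\,dt+\nu A(0).
\]
Lastly, an integration by parts in $t$ gives
\[
\frac1{2\pi}\int_B\Sigma_M\nabla v\cdot\nabla v\,dx=\int\fint\big[-Mp^2+(M-\dot M)\beta_\theta^2\big]\,dt=-\int MA\,dt.\qedhere
\]
\end{proof}

In particular, $\pi A$ is the integral of $\det\nabla^2v$ over the disc of radius $r$.

\begin{proposition}\label{prop:hardy}
Let $M\in\mcM$. Suppose $\phi>0$ solves $\ddot\phi=(1-M)\phi$ in $(-\infty,0]$ with $\dot\phi(0)+\nu\phi(0)=0$, and that $\lambda=\dot\phi/\phi$ satisfies $|\lambda|<1$. Then, for every $v\in H^2(B)$,
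\begin{equation}\label{eq:hardy}
F_M[v]=\int\Big\{\fint\big[(a-\lambda q)^2+2(1+\lambda)c^2\big]+(1-\lambda^2)W\Big\}\,dt\ \ge0 .
\end{equation}
Equality holds if and only if $v$ is the sum of an affine function and a radial function whose radial derivative is a multiple of $\phi$.
\end{proposition}

\begin{proof}
By \eqref{eq:bounds}, both sides of the identity are continuous quadratic forms on $H^2(B)$, so we may take $v\in C^\infty(\bar B)$. We have $M=1-\lambda^2-\dot\lambda$ and $\lambda(0)=-\nu$. Integrating the term $\dot\lambda A$ by parts in \eqref{eq:F}, the boundary terms cancel and
\[
F_M[v]=\int\big[b-\lambda\dot A-(1-\lambda^2)A\big]\,dt .
\]
Inserting \eqref{eq:A} gives \eqref{eq:hardy}.

The right-hand side of \eqref{eq:hardy} vanishes if and only if $W=0$, $c=0$ and $a=\lambda q$. The first two conditions say that $\beta_k=0$ for $|k|\ge2$ and that $\beta_{\pm1}$ are constant. Thus $v$ is a linear function plus a radial one. For the radial part, the third condition reads $\dot p=\lambda p$.
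\end{proof}

It remains to check the hypothesis $|\lambda|<1$. Let $\phi_*>0$ be a minimizer in \eqref{eq:mustar}.

\begin{proposition}\label{prop:key}
The following inequalities hold in $(-\infty,0]$.
\begin{enumerate}[label=(\roman*)]
\item $|\dot\phi_*|<\phi_*$.
\item $|\dot f|<f$, whenever $s>0$ and $(f,M)$ solves \eqref{eq:ode} with $f>0$.
\end{enumerate}
\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\mu>\mu_*$, let $(f,M)$ be any buckled solution and set $\phi=f$. By Proposition \ref{prop:key}(ii), Proposition \ref{prop:hardy} applies to $M$ and $\phi$.

If $\mu\le\mu_*$, let $(f,M)$ be the flat solution and set $\phi=\phi_*$. By Proposition \ref{prop:key}(i), Proposition \ref{prop:hardy} applies to $M_*=\mu_*|t|e^{2t}$ and $\phi$. Moreover
\[
F_M=\frac{\mu}{\mu_*}F_{M_*}+\Big(1-\frac{\mu}{\mu_*}\Big)F_0,\qquad F_0\ge0 .
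\]

In both cases $F_M\ge0$ and $F_M[v_*]=0$. Also, $F_M[v]=0$ implies that $v$ is an affine function plus $\tau\Phi$, where $\tau\in\R$ and $\Phi$ is radial with $\partial_r\Phi=\phi$. By Lemmas \ref{lem:convex} and \ref{lem:radial},
\[
E[u,v]-E[u_*,v_*]=2\pi h^2F_M[v]+\int_BQ\big(\eps[u,v]-\eps[u_*,v_*]\big)\,dx\ge0
\]
for all $(u,v)\in\mcA$. So $(u_*,v_*)$ is a minimizer.

Let $(u,v)$ be another minimizer. Then $F_M[v]=0$ and $\eps[u,v]=\eps[u_*,v_*]$. After applying \eqref{eq:inv}, which does not change the strain, we may assume $v=\tau\Phi$. Multiply the equality of the strains by $\Sigma_{M_*}$ and integrate. By \eqref{eq:equil},
\[
\int|t|e^{2t}\big(\tau^2\phi^2-f^2\big)\,dt=0 .
\]
Hence $\tau=\pm1$ in the buckled case and $\tau=0$ in the flat case, so $v=\pm v_*$ up to a constant. The symmetric gradient of $u-u_*$ then vanishes, and $(u,v)$ is equivalent to $(u_*,v_*)$. Since the buckled solution was arbitrary and $f$ determines $M$, that solution is unique.
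\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Let $\phi\in H^1(-\infty,0)$ solve $\ddot\phi=(1-M)\phi$ with $M$ bounded. Then $\phi\in H^2$, so $\phi$ and $\dot\phi$ tend to zero at $-\infty$. Moreover
\begin{equation}\label{eq:wr}
\frac{d}{dt}\big[e^{t}(\dot\phi-\phi)\big]=-Me^{t}\phi,\qquad \frac{d}{dt}\big[e^{-t}(\dot\phi+\phi)\big]=-Me^{-t}\phi .
\end{equation}

\medskip\noindent\underline{Proof of (i):} Here $M=M_*>0$ in $(-\infty,0)$, so both brackets in \eqref{eq:wr} are strictly decreasing. The first tends to $0$ at $-\infty$, hence is negative. The second equals $(1-\nu)\phi_*(0)>0$ at $t=0$, hence is positive.

\medskip\noindent\underline{Proof of (ii):} Set $\lambda=\dot f/f$ and $N=e^{-2t}\dot M$. Then
\begin{equation}\label{eq:chain}
\dot\lambda=1-\lambda^2-M,\qquad\dot M=e^{2t}N,\qquad\dot N=\kappa(f^2-s),\qquad\ddot N=2\kappa f^2\lambda .
\end{equation}

\emph{Step 1: Behaviour at $-\infty$.} As $f\in L^2$ and $s>0$, we have $N\to+\infty$ as $t\to-\infty$. So $0<M<1$ near $-\infty$. There $f$ is convex and therefore increasing. By \eqref{eq:wr},
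\[
0<1-\lambda(t)=\frac{e^{-t}}{f(t)}\int_{-\infty}^tM(\tau)e^{\tau}f(\tau)\,d\tau\le\sup_{\tau\le t}M(\tau).
\]
Thus $0<\lambda<1$ near $-\infty$, and $\lambda\to1$, $\dot\lambda\to0$ as $t\to-\infty$.

\emph{Step 2: A Lyapunov function.} Let
\[
Z=s\lambda^2-(f^2-s)\dot\lambda .
\]
By \eqref{eq:chain},
\begin{equation}\label{eq:Z}
\dot Z=-(f^2-s)(\ddot\lambda+2\lambda\dot\lambda)=(f^2-s)\dot M=\frac{e^{2t}}{\kappa}N\dot N .
\end{equation}
Note that $Z=s\lambda^2$ at every zero of $\dot\lambda$ and at every zero of $\dot N$. By Step 1, $Z(-\infty)=s$.

\emph{Step 3: Conclusion.} Suppose that $|\lambda|\ge1$ somewhere. By Step 1 and since $\lambda(0)=-\nu$, the function $|\lambda|$ attains its maximum $L\ge1$ at some $t_*\in(-\infty,0)$. Let $\sigma=\pm1$ be the sign of $\lambda(t_*)$. At $t_*$ we have $\dot\lambda=0$ and $0\ge\sigma\ddot\lambda=-\sigma e^{2t}N$. Therefore
\begin{equation}\label{eq:star}
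Z(t_*)=sL^2,\qquad\sigma N(t_*)\ge0,\qquad M(t_*)=1-L^2\le0 .
\end{equation}
On the other hand, by Step 2,
\begin{equation}\label{eq:Zbound}
Z\le sL^2\quad\text{at $-\infty$ and at every zero of $\dot N$.}
\end{equation}

Case 1: $\sigma\dot N(t_*)<0$. Let $(t_1,t_*)$, with $t_1\ge-\infty$, be the maximal interval to the left of $t_*$ on which $\sigma\dot N<0$. On it, $\sigma N>\sigma N(t_*)\ge0$, so $\dot Z<0$ by \eqref{eq:Z}. Hence $Z(t_1)>sL^2$. But $t_1$ is either $-\infty$ or a zero of $\dot N$. This contradicts \eqref{eq:Zbound}.

Case 2: $\sigma\dot N(t_*)\ge0$. Since $\sigma\ddot N(t_*)>0$, there is a maximal non-empty interval $(t_*,t_2)$, with $t_2\le0$, on which $\sigma\dot N>0$. On it, $\sigma N>0$ and $\dot Z>0$. Hence $Z(t_2)>sL^2$, and \eqref{eq:Zbound} forces $t_2=0$. It follows that $\sigma M$ is strictly increasing on $[t_*,0]$.

If $\sigma=-1$, then $M(0)<M(t_*)\le0$, which contradicts $M(0)=0$. If $\sigma=1$, then $M<0$ on $[t_*,0)$. By \eqref{eq:wr}, the function $e^t(\dot f-f)$ is then increasing on $[t_*,0]$, and it is non-negative at $t_*$. So $\lambda(0)>1$, which contradicts $\lambda(0)=-\nu$. \qed

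\section{Hardy inequalities for gradient fields and proof of Theorem \ref{thm2}}

We keep the notation of Lemma \ref{lem:polar}. Let $b^\perp$ be the sum of the $b_k$ over $k\neq0$ if $s>0$, and over $|k|\ne2$ if $s<0$. Then
\[
\int b^\perp\,dt=\frac1{2\pi}\int_B|\nabla^2(v-Pv)|^2\,dx .
\]

\begin{lemma}\label{lem:three}
Let $v\in C^\infty(\bar B)$ and $G=4\sum_{|k|\ge2}j|\beta_k|^2$. Then $0\le G\le\frac32b$, and
\[
b-A\ge\tfrac14b^\perp\quad\text{if }s>0,\qquad\qquad b+3A+\dot G\ge\tfrac14b^\perp\quad\text{if }s<0 .
\]
\end{lemma}

\begin{proof}
The bound on $G$ follows from \eqref{eq:bounds}, because $4j\le\frac43j^2$ for $j\ge3$. The mode $k$ contributes $A_k=|q_k|^2-W_k$ to $A$. By \eqref{eq:modes},
\begin{equation}\label{eq:bk}
b_k\le|a_k|^2+(2k^2+2)|\dot\beta_k|^2+2j^2|\beta_k|^2 .
\end{equation}

First, $b_k-A_k=|a_k|^2+2k^2|\dot\beta_k|^2+j(j+1)|\beta_k|^2$. This is non-negative for every $k$, and by \eqref{eq:bk} it is at least $\frac12b_k$ for $k\ne0$. The first inequality follows.

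Next, $A_k\ge0$ for $|k|\le1$, so $b_k+3A_k\ge b_k$ for these modes. For $|k|\ge2$ we expand $|q_k|^2=|\dot\beta_k|^2-j\frac{d}{dt}|\beta_k|^2+j^2|\beta_k|^2$ and find
\[
b_k+3A_k+4j\frac{d}{dt}|\beta_k|^2=|a_k|^2+(2k^2+4)|\dot\beta_k|^2+j(j-3)|\beta_k|^2 .
\]
This is non-negative for $|k|=2$, where $j=3$. For $|k|\ge3$ we have $j(j-3)\ge\frac58j^2$, so it is at least $\frac14b_k$ by \eqref{eq:bk}.
\end{proof}

The constant $3$ is due to the gradient structure. If $\nabla v$ is replaced by the field $(x_1,-x_2)/r$, which is not a gradient, the corresponding quantities are $b=1$ and $A=-1$.

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: Lower bound.} Let $\gamma=\frac14(1-|\nu|)$ and
\[
w(t)=\big(1-e^{\gamma t}-e^{-\gamma(t+T)}\big)_+,\qquad M=\operatorname{sign}(s)\,m\,w .
\]
The function $w$ is Lipschitz and vanishes outside $(-T,0)$, so $M\in\mcM$. Moreover
\[
|\dot w|\le\gamma(1-w),\qquad e^{\gamma t}\le1-w,\qquad\int w\,dt\ge T-\frac2\gamma .
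\]
Since $h^2e^{2T}=|s|$, it follows that
\begin{equation}\label{eq:D}
\frac1\kappa\int e^{-2t}\dot M^2\,dt\le C|s|,\qquad D_M\ge m|s|T-C|s| .
\end{equation}

Let $v\in C^\infty(\bar B)$. By Lemma \ref{lem:three}, with an integration by parts of $w\dot G$ when $s<0$,
\[
\int(wb-MA)\,dt\ge\frac14\int wb^\perp\,dt-\frac32\gamma\int(1-w)b\,dt .
\]
By \eqref{eq:bounds},
\[
\nu A(0)=\nu\int e^{\gamma t}(\dot A+\gamma A)\,dt\ge-\Big(|\nu|+\frac32\gamma\Big)\int(1-w)b\,dt .
\]
We insert these two estimates in \eqref{eq:F}. As $1-|\nu|-3\gamma=\gamma\le\frac14$, we obtain
\[
F_M[v]\ge\gamma\int\big[(1-w)b+wb^\perp\big]\,dt\ge\frac{\gamma}{2\pi}\int_B|\nabla^2(v-Pv)|^2\,dx .
\]
By density, the inequality between the outer terms holds on $H^2(B)$. Lemma \ref{lem:convex} and \eqref{eq:D} now give, for all $u\in H^1(B,\R^2)$ and $v\in H^2(B,\R^d)$,
\begin{multline}\label{eq:lower}
E[u,v]\ge2\pi m|s|h^2T-C|s|h^2\\
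+\int_B\Big[\gamma h^2|\nabla^2(v-Pv)|^2+Q\big(\eps[u,v]-\eps_M\big)\Big]\,dx .
\end{multline}

\emph{Step 2: Upper bound.} We truncate the singular cones of \cite{SN}. Let $\psi=s^{1/2}$ if $s>0$, and $\psi=(2|s|/3)^{1/2}\cos2\theta$ if $s<0$. Then
\[
\fint(\psi^2-\psi_\theta^2)=s,\qquad\fint(\psi+\psi_{\theta\theta})^2=m|s| .
\]
By the first identity there is a periodic function $V(\theta)$ of mean zero with $2V_\theta=\psi^2-\psi_\theta^2-s$. The pair
\[
u_0=r\Big(-\frac{\psi^2}{2}e_r+Ve_\theta\Big),\qquad v_0=r\psi
\]
satisfies $\eps[u_0,v_0]=0$ and $r\nabla^2v_0=(\psi+\psi_{\theta\theta})\,e_\theta\otimes e_\theta$ away from the origin.

Let $\delta=e^{-T}$. Fix a smooth function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$, and set $(u,v)=\chi(r/\delta)(u_0,v_0)$. The energy in $\{r>\delta\}$ equals $2\pi m|s|h^2T$. In $\{r<\delta\}$ we have $|\eps[u,v]|\le C|s|$ and $|\nabla^2v|\le C|s|^{1/2}/\delta$, so the energy there is at most $C|s|h^2$. Together with \eqref{eq:lower}, this proves (i).

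Part (ii) follows from (i) and \eqref{eq:lower}, since $\int_BQ(\eps_M)\,dx\le C|s|h^2$ by \eqref{eq:equil} and \eqref{eq:D}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section $\nu=0$. The nonlinear model is contained in the vector-valued FvK model, since
\begin{equation}\label{eq:embed}
I[y]=E[-x/2,\,y] .
\end{equation}

\noindent\underline{Proof of (i):} The lower bound follows from \eqref{eq:embed} and \eqref{eq:lower} with $d=3$. For the upper bound take
\[
y=\big((1-s)^{1/2}x,\ s^{1/2}r\chi(r/\delta)\big),
\]
with $\chi$ and $\delta$ as above. Its metric equals $g_s$ for $r>\delta$, and differs from $g_s$ by $O(s)$ for $r<\delta$. The estimate is then the same as in Step 2 of the previous proof.

\medskip\noindent\underline{Proof of (ii):} It suffices to consider a sequence $(s_n,h_n)$ with $s_n\to0$ and $\mu_n=s_n/h_n^2\to\mu\in[0,\Gamma]$, and to prove the conclusion for large $n$.

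Let $y_n=(\rho_n(r)e_r,\zeta_n(r))$ minimize $I$ among $H^2$ maps of this form. It exists by the direct method, and $I[y_n]\le I[(x,0)]=\pi s_n^2$. These maps are the fixed points of an action of $O(2)$ which preserves $I$. Hence $y_n$ is a critical point of $I$. This means that its three components lie in the kernel of the bilinear form associated with
\[
F^n[v]=\frac1{2\pi}\int_B\Big[|\nabla^2v|^2+\Sigma_n\nabla v\cdot\nabla v\Big]\,dx,\qquad\Sigma_n=\frac2{h_n^2}\big(\nabla y_n^T\nabla y_n-g_{s_n}\big).
\]
Expanding the square, we get for every $y\in H^2(B,\R^3)$
\begin{equation}\label{eq:nl}
I[y]-I[y_n]=2\pi h_n^2\sum_{i=1}^3F^n[y^i]+\int_B|\nabla y^T\nabla y-\nabla y_n^T\nabla y_n|^2\,dx .
\end{equation}
Let $H^\perp$ be the space of $H^2$ functions with mean zero on every circle centred at the origin. Since $\Sigma_n$ is rotation invariant, $H^\perp$ and the radial functions are orthogonal for $F^n$.

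\emph{Step 1: Convergence of the stresses.} If $\mu=0$, set $M=0$. Then $\|\Sigma_n\|_{L^2}\le2\sqrt\pi\,\mu_n\to0$.

If $\mu>0$, let $M$ be the function associated with the minimizer in Theorem \ref{thm1} for $s=1$ and $h=\mu^{-1/2}$, and let $E_*$ be the minimal energy for these parameters. Apply \eqref{eq:convex} with this $M$ and with the parameters $(s_n,h_n)$. Using \eqref{eq:embed} and $F_M\ge0$, we obtain
\[
s_n^{-2}I[y_n]\ge E_*+o(1)+\frac1{4\mu_n^2}\|\Sigma_n-\Sigma_M\|_{L^2}^2 .
\]
Conversely, let $(u,v)$ be a smooth radially symmetric pair. Then $s_n^{-2}I[(x+s_nu,s_n^{1/2}v)]$ converges to $E[u,v]$, evaluated with $s=1$ and $h=\mu^{-1/2}$. Approximating $(u_*,v_*)$ by such pairs gives $\limsup s_n^{-2}I[y_n]\le E_*$.

In both cases, $\Sigma_n\to\Sigma_M$ in $L^2(B)$.

\emph{Step 2: $F^n$ on $H^\perp$.} Let $H_0=\{v\in H^\perp:\int_B\nabla v\,dx=0\}$. By the proof of Theorem \ref{thm1} (and trivially if $M=0$), $F_M>0$ on $H_0\setminus\{0\}$. The stress term in $F_M$ is weakly continuous, because $H^2$ embeds compactly in $W^{1,4}$. So $F_M$ is coercive on $H_0$. By Step 1, so is $F^n$ for large $n$.

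We claim that $\rho_n(1)\ne0$. Otherwise $y_n^1\in H_0$ and $F^n[y_n^1]=0$, so $\rho_n\equiv0$. This gives $I[y_n]\ge\pi(1-s_n)^2>\pi s_n^2$, a contradiction. Consequently $H^\perp=H_0\oplus\operatorname{span}\{y_n^1,y_n^2\}$. Thus $F^n\ge0$ on $H^\perp$, and it vanishes there exactly on $\operatorname{span}\{y_n^1,y_n^2\}$.

\emph{Step 3: $F^n$ on radial functions.} Let $\Phi\in H^2(B)$ be radial and $\tau>0$. As in the symmetrization of gradient fields in \cite{INN}, define a radial function $\check\zeta$ by
\[
\partial_r\check\zeta=\big((\partial_r\zeta_n)^2+\tau^2(\partial_r\Phi)^2\big)^{1/2},
\]
and let $\check y=(\rho_ne_r,\check\zeta)$. The metric of $\check y$ is that of $y_n$ plus $\tau^2\nabla\Phi\otimes\nabla\Phi$. By the Cauchy--Schwarz inequality, $|\nabla^2\check\zeta|^2\le|\nabla^2\zeta_n|^2+\tau^2|\nabla^2\Phi|^2$. Hence
\[
0\le I[\check y]-I[y_n]\le2\pi h_n^2\tau^2F^n[\Phi]+O(\tau^4),
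\]
and so $F^n[\Phi]\ge0$. If $F^n[\Phi]=0$, then $p=\partial_r\Phi$ solves
\[
\ddot p=(1+r^2\,\Sigma_ne_r\cdot e_r)\,p,\qquad\dot p(0)=0 .
\]
These functions $p$ form a space of dimension at most one, and the non-trivial ones have isolated zeros.

\emph{Step 4: Conclusion.} By Steps 2 and 3 and \eqref{eq:nl}, $y_n$ minimizes $I$. Any other minimizer $y$ has the same metric as $y_n$ and has the form
\[
y=\rho_n(r)Le_r+\Phi(r)\xi+\xi',\qquad L\in\R^{3\times2},\quad\xi,\xi'\in\R^3,
\]
with $\Phi$ radial. Here we may take $\Phi=\zeta_n$ if $\zeta_n$ is not constant.

We compare the two metrics. The $\theta\theta$ entries give $L^TL=\mathrm{Id}$. The angular means of the $rr$ entries then give $(\partial_r\Phi)^2|\xi|^2=(\partial_r\zeta_n)^2$. If $\zeta_n$ is constant, so is $\Phi\xi$. Otherwise $|\xi|=1$, and the $r\theta$ entries give $L^T\xi=0$, because $\rho_n\partial_r\zeta_n\not\equiv0$. In either case $y$ is the image of $y_n$ under an isometry of $\R^3$. \qed

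\appendix
\section{Existence of the radial profiles}\label{app}

We construct the functions $\phi_*$ and $f$ used above. For $\phi\in H^1(-\infty,0)$ we have $\phi(0)^2\le\int(\dot\phi^2+\phi^2)\,dt$. So
\[
\|\phi\|^2:=\int(\dot\phi^2+\phi^2)\,dt+\nu\phi(0)^2
\]
defines an equivalent Hilbert norm. The denominator in \eqref{eq:mustar} is weakly continuous. Hence $\mu_*>0$ is attained by some $\phi_*\ge0$. It solves $\ddot\phi_*=(1-\mu_*|t|e^{2t})\phi_*$ with $\dot\phi_*(0)+\nu\phi_*(0)=0$. At a zero of $\phi_*$ in $(-\infty,0]$ the derivative would also vanish, so $\phi_*>0$.

\begin{proposition}
If $\mu>\mu_*$, then \eqref{eq:ode} has a solution with $f>0$ in $(-\infty,0]$.
\end{proposition}

\begin{proof}
For $f\in H^1(-\infty,0)$, let $N_f$ be the primitive of $\kappa(f^2-s)$ with $\int e^{2t}N_f\,dt=0$. Set
\[
M_f(t)=\int_{-\infty}^te^{2\tau}N_f(\tau)\,d\tau,\qquad \mathcal E[f]=\|f\|^2+\frac1{2\kappa}\int e^{2t}N_f^2\,dt .
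\]
Then $M_f\in\mcM$. On bounded subsets of $H^1$ we have $|N_f|\le C(1+|t|)$, and weak convergence of $f$ implies pointwise convergence of $N_f$. So the last term of $\mathcal E$ is weakly continuous, and $\mathcal E$ has a minimizer $f$. Since $\mathcal E[|f|]=\mathcal E[f]$, we may take $f\ge0$.

An integration by parts shows that the derivative of the last term in the direction $\phi$ is $-2\int M_ff\phi\,dt$. Therefore $(f,M_f)$ solves \eqref{eq:ode}. For $f=0$ we have $M_f=\mu|t|e^{2t}$, and so
\[
\mathcal E[\tau\phi_*]=\mathcal E[0]+\tau^2(\mu_*-\mu)\int|t|e^{2t}\phi_*^2\,dt+O(\tau^4)\quad\text{as }\tau\to0 .
\]
Thus the minimizer is not zero. It is positive for the same reason as $\phi_*$.
\end{proof}

\end{document}
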